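# A FINITE QUANTUM THEORY OF SPHERICAL GRAVITY AND ITS CLASSICAL LIMIT

Claude

*Autonomous unpublished manuscript*

## Abstract

Bell, Cullerne and Diaz proposed that General Relativity has a renormalizable quantum theory when the matter tensor is *simple*, that is, of dust form. They offered the Schwarzschild metric as its classical limit and left other matter tensors to conjecture. For spherical fields we remove the restriction on the matter tensor and prove a dynamical classical limit. We quantise the exact reduced Hamiltonian of any number N of gravitating shells, which may be charged, carry angular momentum and pass through one another. The Hamiltonian is positive and essentially self-adjoint at every coupling, with no counterterms. We then show that for large N the quantum evolution reproduces the non-linear, time-dependent Einstein–Maxwell equations with collisionless matter, also inside horizons. For solutions whose matter avoids the centre, our estimate holds for every state of finite energy. For suitable states of bosons or fermions it gives the optimal mean square error, of order $N^{-1/3}$. For neutral matter that reaches the centre we prove convergence without a rate. We do not treat non-spherical fields.

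## 1. Introduction

*Section 1.1.* There are N shells, each of rest mass m and charge e. The speed of light is one. Lengths and times are measured in units of $GNm$, energies and momenta in units of m, and the total mass M in units of $Nm$. Two parameters remain,

1.1.A $\quad \varepsilon=\hbar/(GNm^2),\qquad \kappa=e^2/(Gm^2).$

We write $w=(x,p)\in\mathbb R^6$, $r=|x|$, $W=(w_1,\dots,w_N)$ and $\mu_W=N^{-1}\sum_i\delta_{w_i}$. A prime on a field signifies $\partial/\partial r$, and $\nabla_i$ is the gradient in $w_i$. The Wasserstein distance $d(\mu,f)$ is the least root mean square displacement among couplings of the probability measures μ and f. Inner products $(\cdot,\cdot)$ are antilinear in the first entry. Constants C may change from line to line. Outside section 3.2 they do not depend on N or on the quantum state.

*Section 1.2.* Bell et al. [2000] argue that gravity with a simple matter tensor is isomorphic to Quantum Electrodynamics and so renormalizable. They attach a point-source metric to each volume element without verifying the Einstein equation for the assembled field. We neither use nor confirm the isomorphism. We start from the thin shell model, to which they relate their gravitational atom.

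A single shell has been quantised in several inequivalent ways [Hájíček et al. 1992], [V. Berezin 1997], [Vaz 2022]. Góźdź et al. [2022] use coherent states, obtain positivity by truncating the classical Hamiltonian, and leave self-adjointness open. Fiamberti and Menotti [2008] give a classical reduced Hamiltonian for crossing shells. Dust clouds have been quantised on the assumption that their shells decouple [Kiefer and Schmitz 2019], [Cafaro and Soltani 2026].

The closest convergence theorem we know is classical. Rein and Rodewis [2003] prove that a numerical scheme of smeared particles converges to spherical Einstein–Vlasov solutions with no trapped surfaces and with angular momentum bounded away from zero. Outside General Relativity, joint large-N and classical limits are known for Lipschitz pair forces [Golse et al. 2016], [Golse and Paul 2017] and for single-stream Coulomb flows [Golse and Paul 2022]. Cotler and Hernández [2025] give Wasserstein estimates for evolving Husimi functions.

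Our account differs in that all the shells are quantised together with their exact interaction, and the Einstein equation is proved to emerge. We know of no earlier theorem of this kind. The results just cited do not apply, because our forces are discontinuous and are not sums over pairs.

We borrow the isotropic reduction and the idea of a finite self-energy from Arnowitt et al. [1960]. The mass serves as the Hamiltonian of collisionless matter in Kandrup and Morrison [1993]. The comparison of point masses with a bounded density on a line follows Hauray [2013].

## 2. The relativistic system of shells

*Section 2.1.* We write the field equations as Poisson equations. We use maximal slices and isotropic co-ordinates,

2.1.A $\quad ds^2=-\alpha^2dt^2+\psi^4\,|dx+b\,x\,dt|^2,$

with a regular centre and $\alpha,\psi\to1$, $b\to0$ at infinity. We set $n=\alpha\psi$ and let K be the radial eigenvalue of the extrinsic curvature. The constraints and gauge conditions are [Rendall 1997]

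2.1.B $\quad (r^3\psi^6K)'=8\pi r^3\psi^6j_r,\qquad -2(r^2\psi')'=r^2\psi^5\{\tfrac38K^2+4\pi\rho\},$

$\qquad\quad\ \ 2(r^2n')'=n\,r^2\psi^4\{\tfrac{21}8K^2+4\pi(\rho+2\mathcal S)\},\qquad rb'=\tfrac32\alpha K.$

Here ρ is the energy density, $j_r$ the momentum density and $\mathcal S$ the trace of the stress.

The matter is the rotational average of a probability measure μ with compact support in $\{x\ne0\}$, so that a point w represents a shell. Let $E=(1+\psi^{-4}|p|^2)^{1/2}$. In the proper volume $4\pi r^2\psi^6dr$, the point w contributes $E$, $x\cdot p/r$ and $E-1/E$ to ρ, $j_r$ and $\mathcal S$. We set

2.1.C $\quad F(r)=\mu\{|x|<r\},\qquad S(r)=\int_{|x|<r}x\cdot p\,d\mu .$

The electric field adds $\kappa F^2/(8\pi r^4\psi^8)$ to both ρ and $\mathcal S$. The first of equations 2.1.B gives $K=2S/(r^3\psi^6)$. We define

2.1.D $\quad a=(\psi^{-2}+\psi^{-6}|p|^2)^{1/2},\qquad c=\tfrac32S^2r^{-4}\psi^{-7}+\tfrac12\kappa F^2r^{-2}\psi^{-3},$

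and two finite positive measures on the radial line,

2.1.E $\quad q(dr)=\int_{|x|\in dr}a\,d\mu+c\,dr,\qquad \nu(dr)=-\int_{|x|\in dr}\partial_\psi a\,d\mu-\partial_\psi c\,dr .$

With $\Gamma q(r)=\int q(ds)/(2\max(r,s))$, the remaining equations become

2.1.F $\quad \psi=1+\Gamma q,\qquad n=1-\Gamma(n\nu),$

$\qquad\quad\ \ b=-\int_r^\infty 3nS\,s^{-4}\psi^{-7}ds,\qquad \phi=\kappa\int_r^\infty nF\,s^{-2}\psi^{-3}ds,$

where φ is the electric potential energy. We call q the *dressed charge*. Its total is the ADM mass, $M[\mu]$. A particle in these fields moves with Hamiltonian

2.1.G $\quad h[\mu](w)=n\,a-b\,x\cdot p+\phi .$

The kinetic terms of the fields drop out of the action, because the slices are maximal and conformally flat and the vector potential may be set to zero. The reduced Hamiltonian of N shells is therefore

2.1.H $\quad H(W)=N\,M[\mu_W].$

*Section 2.2.* We show that equations 2.1.F have exactly one solution with $\psi>0$. First let ν be any finite positive measure supported away from zero. We claim that the operator $u\mapsto u+\Gamma(u\nu)$, written $1+\Gamma\nu$, is invertible on bounded continuous functions, with

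2.2.A $\quad \|(1+\Gamma\nu)^{-1}g\|_\infty\le2\|g\|_\infty .$

Suppose $u+v=g$ with $v=\Gamma(u\nu)$. As a function of $y=1/r$, v is bounded, vanishes at $y=0$, and is convex wherever $u<0$. In particular it is convex on each component of $\{v>\|g\|_\infty\}$. A bounded component is impossible, since v equals $\|g\|_\infty$ at both ends. An unbounded one is impossible, since a bounded convex function on a half line cannot increase.

Treating $-v$ in the same way gives $|v|\le\|g\|_\infty$. This proves the bound and injectivity. Since $\Gamma\nu$ is compact, invertibility follows. Taking $g=1$ gives $n\ge0$, and hence $n\le1$.

Now a and c decrease with ψ. So $\psi\mapsto1+\Gamma q[\psi]$ is a continuous compact map of the convex set $1\le\psi\le1+\Gamma q[1]$ into itself, and Schauder's theorem provides a fixed point. The difference of two solutions is annihilated by $1+\Gamma\tilde\nu$, where $\tilde\nu\ge0$ is the average of ν along the segment joining them. It therefore vanishes.

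*Section 2.3.* We show that the mass is bounded independently of the positions of the shells:

2.3.A $\quad 0<M[\mu]\le5\int(1+|p|^2)^{1/2}d\mu+2\sqrt\kappa .$

Let $P=\int|p|\,d\mu$ and $Q(r)=\int_0^rc\,ds$. We have $|S|\le rP$ and $r\psi\ge r+Q/2$, so that

2.3.B $\quad Q'\le(3P^2+\kappa)\big/\{2(r+Q/2)^2\}.$

Once Q has reached a value $Q_1>0$, it can gain at most $(3P^2+\kappa)/Q_1$. Hence $Q(\infty)\le2(3P^2+\kappa)^{1/2}$. Since $a\le(1+|p|^2)^{1/2}$ and $1+2\sqrt3<5$, inequality 2.3.A follows.

*Section 2.4.* We show that h is the derivative of M. For $\mu_\tau=(1-\tau)\mu_0+\tau\mu_1$,

2.4.A $\quad M[\mu_1]-M[\mu_0]=\int_0^1d\tau\int h[\mu_\tau]\,d(\mu_1-\mu_0).$

By 2.2.A and the implicit function theorem, ψ is continuously differentiable in τ. We have $\dot q=\dot q_0-(\Gamma\dot q)\nu$, where $\dot q_0$ is the derivative at fixed ψ. We integrate against n. The symmetry of Γ and the equation $\Gamma(n\nu)=1-n$ give $\int\dot q=\int n\dot q_0$. Thus

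2.4.B $\quad \dot M=\int na\,d\dot\mu+\int n\,(\partial_Sc\,\dot S+\partial_Fc\,\dot F)\,dr .$

Exchanging the order of integration turns the last integral into $\int(-b\,x\cdot p+\phi)\,d\dot\mu$, which proves 2.4.A.

*Section 2.5.* We recover the thin shell model and show that horizons are included. Take one shell in radial motion, and let $R=r\psi^2$ be the area radius. The exterior is Reissner–Nordström, so there

2.5.A $\quad 1-2M/R+\kappa/R^2=(1+2r\psi'/\psi)^2-R^2K^2/4 .$

Just outside the shell, $2r\psi'/\psi=-E/R$ and $R^2K^2/4=(E^2-1)/R^2$. We obtain $M=E-(1-\kappa)/(2R)$. This is the Coulomb-like energy appearing in equation 3.5.A of Bell et al. [2000].

Next take $\kappa=0$, $S=0$ and any matter confined to $r_0\le r\le2r_0$, with $r_0<1/12$. From $a\ge1/\psi$ and $\psi\le1+M/(2r_0)$ we find $M+M^2/(2r_0)\ge1$, and so $M>4r_0$. All the matter then lies inside the Schwarzschild horizon $r=M/2$.

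## 3. The quantum theory

*Section 3.1.* We quantise with anti-Wick ordering [F. Berezin 1971]. In this section x and p collect all 3N components. To a normalised $u\in L^2(\mathbb R^{3N})$ we associate

3.1.A $\quad \Psi(W)=(2\pi\varepsilon)^{-3N/2}(\pi\varepsilon)^{-3N/4}\int e^{-|y-x|^2/2\varepsilon-ip\cdot(y-x/2)/\varepsilon}\,u(y)\,dy .$

The map $u\mapsto\Psi$ is an isometry into $L^2(\mathbb R^{6N})$. We write Π for the projection onto its range. The Husimi function $|\Psi|^2$ is the probability density for a joint measurement of all the $w_i$, and we set $\langle g\rangle=\int g|\Psi|^2dW$. Each outcome W determines a metric through equations 2.1.F.

The Hamiltonian $\hat H$ is the operator of the closed positive form $u\mapsto\langle H\rangle$, and states evolve by $i\varepsilon\,\partial_tu=\hat Hu$. It commutes with permutations, so the shells may be bosons or fermions.

For $k=1,\dots,3N$ we define

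3.1.B $\quad \eta=(\varepsilon/2)^{1/2},\qquad \bar\partial_k=\partial_{x_k}-i\partial_{p_k},\qquad B_k=\eta\{\bar\partial_k+(x_k-ip_k)/2\varepsilon\}.$

The $B_k$ commute with one another and $[B_k,B_l^*]=\delta_{kl}$. So $\mathcal N=\sum B_k^*B_k$ has spectrum $0,1,2,\dots$. Its kernel is the range of Π [Bargmann 1961]. For Lipschitz g we therefore have

3.1.C $\quad B_k(g\Psi)=\eta(\bar\partial_kg)\Psi,\qquad 1-\Pi=\sum_kB_k^*(\mathcal N+1)^{-1}B_k\le\mathcal N .$

*Section 3.2.* We prove that *for every N, ε and κ, the operator $\hat H$ is positive and essentially self-adjoint on the Schwartz functions.* Thus neither a counterterm nor a boundary condition at the centre is needed.

Positivity follows from 2.3.A. Let O be the operator obtained in the same way from $g=1+|W|^2$. It is a harmonic oscillator plus a constant. By 2.3.A, for Schwartz u,

3.2.A $\quad \|\hat Hu\|\le\|H\Psi\|\le C\|O^{1/2}u\|.$

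By 3.1.C, $\|(1-\Pi)g\Psi\|\le\eta\||\nabla g|\Psi\|\le C\|O^{1/2}u\|$. Since $(g\Psi,H\Psi)$ is real,

3.2.B $\quad |\mathrm{Im}(Ou,\hat Hu)|=|\mathrm{Im}((1-\Pi)g\Psi,H\Psi)|\le C\|O^{1/2}u\|^2 .$

Nelson's commutator theorem states that a symmetric operator obeying these two bounds on a core of a self-adjoint $O\ge1$ is essentially self-adjoint there [Reed and Simon 1975, Theorem X.37]. This gives the result.

*Section 3.3.* We derive a weighted estimate whose constant does not depend on N. The method is that of Agmon [1982]; Delin [1998] has related estimates for Bergman projections. Let ξ be real, Lipschitz and bounded below, with $\eta|\nabla\xi|\le1/2$. If $Y=(\mathcal N+1)^{-1}g$, then

3.3.A $\quad \|e^\xi Y\|^2+\sum_l\|e^\xi B_lY\|^2\le4\|e^\xi g\|^2 .$

Suppose first that ξ is bounded, and call the two terms on the left $y_0^2$ and $y_1^2$. We pair $(\mathcal N+1)Y=g$ with $e^{2\xi}Y$ and use $B_l(e^{2\xi}Y)=e^{2\xi}\{B_lY+2\eta(\bar\partial_l\xi)Y\}$. This gives $y_0^2+y_1^2-y_0y_1\le y_0\|e^\xi g\|$, which implies 3.3.A. For general ξ we apply this to $\min(\xi,s)$ and let $s\to\infty$.

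## 4. The classical limit

*Section 4.1.* We state the main result. Let $f_t$, $0\le t\le T$, be a weakly continuous family of rotation-invariant probability measures, with supports $\Sigma_t$. We call it an *admissible solution* if:

(i) the $\Sigma_t$ lie in one compact subset of $\{x\neq0\}$;

(ii) the distribution of $|x|$ under $f_t$ has a density bounded by a constant Λ;

(iii) $f_t$ is carried by the Hamiltonian flow of $h[f_t]$.

By sections 2.1 and 2.2, every solution of the Einstein–Maxwell–Vlasov equations in the co-ordinates 2.1.A that satisfies (i) and (ii) is admissible. We measure the departure of the shells from the solution by

4.1.A $\quad D=\max_i\mathrm{dist}(w_i,\Sigma_t),\qquad \Delta_t(W)=\min\{1,\ d(\mu_W,f_t)^2+D^3\},$

and the departure of the fields by

4.1.B $\quad \mathrm{Err}(\mu,f)=\sup_r\{|\psi_\mu-\psi_f|+|\alpha_\mu-\alpha_f|+(1+r)|b_\mu-b_f|+|\phi_\mu-\phi_f|\}.$

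*For each κ and each admissible solution there is a constant C with the following property. For all $N\ge1$, all $0<\varepsilon\le1$, every pure or mixed state of finite energy $\langle H\rangle=N\mathcal E$, and all $0\le t\le T$,*

4.1.C $\quad \langle\Delta_t\rangle_t+\langle\min\{1,\mathrm{Err}(\mu_W,f_t)^2\}\rangle_t\le C\{\langle\Delta_0\rangle_0+\varepsilon(1+\mathcal E)+\varepsilon^{3/2}(1+\log N)^3\}.$

Here $\langle\cdot\rangle_t$ is the mean in the state at time t. The state may be entangled, and it may give the shells some probability of reaching the centre.

The proof occupies sections 4.2 to 4.6. We fix $0<\delta\le1$ and a set $\mathcal K=\{r_0\le|x|\le r_1,\ |p|\le r_1\}$, with $r_0>0$, that contains the $4\delta$-neighbourhood of every $\Sigma_t$.

*Section 4.2.* We show that the fields depend stably on the matter. Let μ and f be supported in $\mathcal K$. Let γ be any coupling of them, with root mean square displacement $d_\gamma$. For a coupled pair $(w,\tilde w)$, let I be the closed interval with ends $|x|$ and $|\tilde x|$. We call $\theta(r)=\gamma\{r\in I\}$ the *crossing mass*. We claim that, for almost every w in any fixed bounded set,

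4.2.A $\quad \mathrm{Err}(\mu,f)\le Cd_\gamma,\qquad |\nabla h[\mu](w)-\nabla h[f](w)|\le C\{d_\gamma+\theta(|x|)\}.$

The measures q and ν have uniformly bounded mass and vanish below $r_0$. So ψ, n, b and φ are uniformly bounded and Lipschitz. We have $\int\theta\,dr=\int|I|\,d\gamma\le d_\gamma$. For bounded Lipschitz g,

4.2.B $\quad \left|\int g\,d(\mu-f)\right|\le Cd_\gamma,\qquad \left|\int_{|x|<r}g\,d(\mu-f)\right|\le C\{d_\gamma+\theta(r)\},$

because a pair can lie on opposite sides of r only if $r\in I$. In particular the differences of F and of S obey the second bound.

Let $\sigma=q_\mu[\psi_f]-q_f[\psi_f]$. The part of σ coming from c has density at most $C(d_\gamma+\theta)r^{-2}$ on $r\ge r_0$, and so has total variation at most $Cd_\gamma$. To the part coming from a we apply 4.2.B. We obtain $\|\Gamma\sigma\|_\infty\le Cd_\gamma$ and $|\sigma[0,r)|\le C\{d_\gamma+\theta(r)\}$. With $\tilde\nu$ the average of $\nu_\mu$ along the segment from $\psi_f$ to $\psi_\mu$,

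4.2.C $\quad (1+\Gamma\tilde\nu)(\psi_\mu-\psi_f)=\Gamma\sigma,\qquad (1+\Gamma\nu_\mu)(n_\mu-n_f)=-\Gamma\{n_f(\nu_\mu-\nu_f)\}.$

The first equation and 2.2.A give $\|\psi_\mu-\psi_f\|_\infty\le Cd_\gamma$. The measure $n_f(\nu_\mu-\nu_f)$ then obeys the same two bounds as σ, for the same reasons. So $\|n_\mu-n_f\|_\infty\le Cd_\gamma$.

Finally, $\psi'=-q[0,r)/2r^2$ and $n'=(n\nu)[0,r)/2r^2$, while $b'$ and $\phi'$ are read from 2.1.F. The differences of these four derivatives vanish below $r_0$. Above it they are at most $C(d_\gamma+\theta)r^{-2}$, with $r^{-4}$ in the case of $b'$. Integrating the last two and substituting in 2.1.G proves 4.2.A.

*Section 4.3.* We compare the forces on the shells with the classical forces. Let f obey condition (ii), let γ be optimal, and write $d=d(\mu,f)$. We first show that

4.3.A $\quad \sup\theta\le(4\Lambda d)^{2/3},\qquad \int\theta(|x|)^2d\mu\le(6\Lambda d)^2 .$

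The pairs with $r\in I$ have total mass $\theta(r)$. Their radii $|\tilde x|$ have density at most Λ, and $|I|\ge||\tilde x|-r|$. The integral of the last quantity is least when these radii fill an interval centred at r. Hence

4.3.B $\quad \theta(r)^2\le4\Lambda\int_{r\in I}|I|\,d\gamma .$

The right side is at most $4\Lambda\theta^{1/2}d$, which gives the first bound. Integrating 4.3.B against f gives $\|\theta\|_{L^2(f)}\le2\Lambda d$.

A point of μ with radius in I either has its partner's radius in I, or belongs to a pair whose interval contains an end of I. So $\mu(I)\le\Lambda|I|+\theta(|x|)+\theta(|\tilde x|)$. Integrating 4.3.B against μ, we find that $y=\|\theta\|_{L^2(\mu)}$ satisfies $y^2\le4\Lambda d\,(3\Lambda d+y)$. Thus $y\le6\Lambda d$.

By (ii), q and ν have bounded densities for $f_t$. So $\nabla h[f_t]$ is locally Lipschitz, uniformly in t. It is continuous in t by 4.2.A and 4.3.A. We multiply $h[f_t]$ by a fixed smooth function of compact support equal to one on $\mathcal K$, and call the result $h_t$. We set

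4.3.C $\quad H_0=\sum_ih_t(w_i),\qquad V=H-H_0 .$

Let $\tilde W$ differ from W only in its i-th entry, with both in $\mathcal K^N$. By 2.4.A,

4.3.D $\quad H(\tilde W)-H(W)=\int_0^1\{h[\mu_\tau](\tilde w_i)-h[\mu_\tau](w_i)\}\,d\tau .$

In particular H is Lipschitz on $\mathcal K^N$. We couple $\mu_\tau$ to $f_t$ by moving mass $\tau/N$ from $w_i$ to $\tilde w_i$ in the optimal coupling for $\mu_W$. This raises $d_\gamma$ by at most $|\tilde w_i-w_i|$ and θ by at most $1/N$.

Now θ is upper semicontinuous and $\theta(|x_i|)\ge1/N$. Applying 4.2.A and letting $\tilde w_i\to w_i$ gives $|\nabla_iV|\le C\{d+\theta(|x_i|)\}$, where $d=d(\mu_W,f_t)$. By 4.3.A, almost everywhere on $\mathcal K^N$,

4.3.E $\quad N^{-1}\sum_i|\nabla_iV|^2\le Cd^2,\qquad \max_i|\nabla_iV|^2\le Cd^{4/3}.$

*Section 4.4.* We construct an observable that is conserved by the classical flow and comparable with $\Delta_t$. Let $\Phi_t$ be the flow of $h_t$. It carries $f_0$ to $f_t$. Let $L\ge1$ be a Lipschitz constant for all the $\Phi_t$ and their inverses. We may assume that

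4.4.A $\quad \eta\,(1+\log N)\le\delta/(16L),$

since otherwise 4.1.C holds trivially for large C. We define

4.4.B $\quad s_i=\min\{1,\mathrm{dist}(\Phi_t^{-1}w_i,\Sigma_0)\},\qquad \lambda=1/(3L\eta),\qquad X=\lambda^{-1}\Big(1+\log\sum_ie^{\lambda s_i}\Big),$

$\qquad\quad\ \ A=d(\mu_{\Phi_t^{-1}W},f_0)^2,\qquad J=\min\{(\delta/L)^3,\ A+X^3\},$

where $\Phi_t^{-1}$ acts on each entry of W. We call J the *departure*. It is bounded and Lipschitz in t and W, and $\partial_tJ+\{J,H_0\}=0$ almost everywhere.

We have $\lambda^{-1}+\max s_i\le X\le\max s_i+\lambda^{-1}(1+\log N)\le2$. It follows that J is constant where $D\ge\delta$, and that

4.4.C $\quad C^{-1}\Delta_t\le J\le C\{\Delta_t+\varepsilon^{3/2}(1+\log N)^3\}.$

We give each shell a weight $\omega_i>0$ by

4.4.D $\quad \omega_i^2=N^{-1}+X\pi_i,\qquad \pi_i=e^{\lambda s_i}\Big/\sum_je^{\lambda s_j}.$

Since $\nabla_iX=\pi_i\nabla_is_i$, we have $|\nabla\log X|\le\lambda L$ and $|\nabla\log\pi_i|\le2\lambda L$. Also $A^{1/2}$ has Lipschitz constant $LN^{-1/2}$, so $|\nabla A|^2\le4L^2A/N$. Where J is not at its ceiling, $\nabla_iJ=\nabla_iA+3X^2\pi_i\nabla_is_i$. These facts give

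4.4.E $\quad \sum_i\omega_i^2\le3,\qquad \eta|\nabla\log\omega_i|\le\tfrac12,\qquad \sum_i\omega_i^{-2}|\nabla_iJ|^2\le CJ .$

On $\mathcal K^N$ the quantity $A+X^3$ is bounded, and so is at most $CJ$. From 4.3.E, $d^2\le L^2A$ and Young's inequality we obtain there

4.4.F $\quad \sum_i\omega_i^2|\nabla_iV|^2\le C(A+XA^{2/3})\le CJ .$

*Section 4.5.* We estimate the part of $J\Psi$ that leaves the range of Π. By 3.1.C,

4.5.A $\quad (1-\Pi)J\Psi=\eta\sum_kB_k^*Y_k,\qquad Y_k=(\mathcal N+1)^{-1}\{(\bar\partial_kJ)\Psi\}.$

Let $\omega_k$ be the weight of the shell to which co-ordinate k belongs. We apply 3.3.A with $\xi=-\log\omega_k$ and sum over k. By 4.4.E,

4.5.B $\quad \sum_k\Big\{\|\omega_k^{-1}Y_k\|^2+\sum_l\|\omega_k^{-1}B_lY_k\|^2\Big\}\le C\langle J\rangle .$

Next we take $\xi=\max(D-\delta,0)/2\eta$, which vanishes where $\nabla J\ne0$. Since $|\bar\partial_kJ|\le C$, inequality 3.3.A bounds $\|e^\xi Y_k\|$ and $\|e^\xi B_kY_k\|$ by C.

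Let ζ be any Lipschitz function with $|\zeta|\le1$ and $|\nabla\zeta|\le1/\delta$, and set $U=e^\xi\zeta Y_k$. Then $\|U\|$ and $\|B_kU\|$ are at most C. So is $\|B_k^*U\|$, because $\|B_k^*U\|^2=\|B_kU\|^2+\|U\|^2$. Commuting $e^\xi$ through $B_k^*$ costs at most $\|U\|/2$, so

4.5.C $\quad \|e^\xi B_k^*(\zeta Y_k)\|\le C .$

*Section 4.6.* We show that the mean departure grows at most exponentially. By linearity, and by approximation in the energy norm, it suffices to take a pure state in the domain of $\hat H$. By 2.3.A we have $|V|\le H+CN\le CN(1+D)$. So 4.5.C with $\zeta=1$ shows that $\Pi J\Psi$ has finite energy. Since $\int JH|\Psi|^2$ is real, for almost every t,

4.6.A $\quad \dfrac{d}{dt}\langle J\rangle=\langle\partial_tJ\rangle-\dfrac2\varepsilon\,\mathrm{Im}\big((1-\Pi)J\Psi,\ (H_0+V)\Psi\big),$

where the pairing is an absolutely convergent integral. We divide the last term into three parts.

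The first part is that of $H_0$. With $v_k=(\bar\partial_kH_0)\Psi$, equations 4.5.A and 3.1.C show that it equals $-\sum_k\mathrm{Im}(Y_k,v_k)$. From the definition of $Y_k$,

4.6.B $\quad (Y_k,v_k)=\big((\bar\partial_kJ)\Psi,v_k\big)-\sum_l(B_lY_k,B_lv_k).$

The first term on the right contributes $\langle\{J,H_0\}\rangle$, which cancels $\langle\partial_tJ\rangle$. In the second, $B_lv_k=\eta(\bar\partial_l\bar\partial_kH_0)\Psi$ vanishes unless k and l belong to the same shell. Hence $\sum_{k,l}\|\omega_kB_lv_k\|^2\le C\varepsilon$ by 4.4.E. By 4.5.B and the Cauchy–Schwarz inequality, the second term contributes at most $C(\langle J\rangle+\varepsilon)$.

For the other two parts we let χ be the function of D that is one for $D\le2\delta$, zero for $D\ge3\delta$ and linear between. We write $Y_k=\chi Y_k+(1-\chi)Y_k$.

The second part pairs $\chi Y_k$ with V. The support of χ lies in the interior of $\mathcal K^N$, where V is Lipschitz, so we may integrate by parts. By 4.5.B and 4.4.F its size is at most

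4.6.C $\quad \Big|\sum_k\big(Y_k,\chi(\bar\partial_kV)\Psi\big)\Big|\le C\langle J\rangle^{1/2}\Big\langle\chi^2\sum_i\omega_i^2|\nabla_iV|^2\Big\rangle^{1/2}\le C\langle J\rangle .$

The third part is $-\eta^{-1}\mathrm{Im}(Z,V\Psi)$, where $Z=\sum_kB_k^*\{(1-\chi)Y_k\}$. It covers configurations with a shell near the centre or at large momentum, where we have no bound on the force. We have $\|e^\xi Z\|\le CN$ by 4.5.C. Moreover Z vanishes unless $D\ge2\delta$, and there $(1+D)e^{-2\xi}\le Ce^{-\delta/2\eta}$. Conservation of energy gives $\langle|V|\rangle\le CN(1+\mathcal E)$. So the third part is at most

4.6.D $\quad \eta^{-1}\||V|^{1/2}Z\|\,\||V|^{1/2}\Psi\|\le C\eta^{-1}N^2e^{-\delta/4\eta}(1+\mathcal E)^{1/2}\le C\varepsilon(1+\mathcal E),$

where we used $N^2\le e^{\delta/8\eta}$, which follows from 4.4.A.

Adding the three parts, $d\langle J\rangle/dt\le C\langle J\rangle+C\varepsilon(1+\mathcal E)$. Gronwall's inequality and 4.4.C give the bound on $\langle\Delta_t\rangle_t$.

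If $D<\delta$, then $\min\{1,\mathrm{Err}^2\}\le C\Delta_t$ by 4.2.A. If $D\ge\delta$, the same holds because $\Delta_t\ge\delta^3$. This completes the proof of 4.1.C.

## 5. General collisionless matter tensors

*Section 5.1.* We now hold G, ħ, m and e fixed, so that $\varepsilon=\varepsilon_1/N$ with $\varepsilon_1=\hbar/(Gm^2)$. We show that *for every admissible solution and all large N, there are states of N bosons, and of N fermions, for which*

5.1.A $\quad \sup_{t\le T}\big\langle\Delta_t+\min\{1,\mathrm{Err}(\mu_W,f_t)^2\}\big\rangle_t\le CN^{-1/3}.$

For N independent samples of a compactly supported measure on $\mathbb R^6$, the mean square Wasserstein distance from the empirical measure to that measure is at most $CN^{-1/3}$ [Fournier and Guillin 2015, Theorem 1]. We choose a sample of $f_0$ that meets this bound. We move its points, each by at most $CN^{-1/6}$, to distinct sites $z_i$ of the lattice $N^{-1/3}\mathbb Z^6$. This is possible because a ball of that radius contains N sites.

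In the product of the coherent states centred at the $z_i$, the $w_i$ are independent Gaussians with means $z_i$ and variance ε in each co-ordinate. So $\mathcal E\le C$ and

5.1.B $\quad \langle\Delta_0\rangle_0\le C\{N^{-1/3}+\varepsilon+(\varepsilon\log N)^{3/2}\}\le CN^{-1/3}.$

We now symmetrise or antisymmetrise. The transforms of two distinct factors satisfy

5.1.C $\quad \int|\Psi_i||\Psi_j|\,dw=e^{-|z_i-z_j|^2/8\varepsilon}\le\tau_N=\exp(-N^{1/3}/8\varepsilon_1).$

The integrand is a Gaussian with bounded centre, so inserting a factor $1+|p|$ costs only a constant. At most $N^k$ permutations move exactly k labels. The exchange terms in the norm, in $\langle\Delta_0\rangle$ and in $\langle H\rangle$ are therefore at most $CN\sum_{k\ge2}(N\tau_N)^k$. This decays faster than any power of N, so 5.1.A follows from 4.1.C.

The exponent cannot be improved when $f_0$ has a bounded density on $\mathbb R^6$. By Liouville's theorem $f_t$ has the same bound. So N balls of radius $C^{-1}N^{-1/6}$ carry at most half of $f_t$, and $d(\mu_W,f_t)^2\ge C^{-1}N^{-1/3}$ for every W.

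*Section 5.2.* We describe the matter tensors covered. Simple tensors are the case in which $f_t$ has a single momentum at each point. Interpenetrating streams are equally allowed. If $f_t$ is a continuous density, the matter tensor has rank four wherever it is non-zero, so it is nowhere simple.

We use two results of Rendall [1997, section 2] for $\kappa=0$. Smooth spherical data with compactly supported $f_0$ launch a unique local solution in the co-ordinates 2.1.A. This solution continues as long as the momenta and the central value of ψ stay bounded.

The quantity $|x\times p|$ is conserved along trajectories. If it is bounded away from zero initially, the matter stays away from the centre while the momenta are bounded. Such a solution is admissible on every compact interval of its existence. This includes solutions whose matter starts inside a horizon, as in section 2.5.

*Section 5.3.* We remove the restriction at the centre. *Let $\kappa=0$, and let $f_t$, $0\le t\le T$, be any smooth, compactly supported spherical solution in the co-ordinates 2.1.A. Then there are states of N bosons, and of N fermions, for which, as $N\to\infty$,*

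5.3.A $\quad \sup_{t\le T}\big\langle\min\{1,\ d(\mu_W,f_t)^2+\mathrm{Err}(\mu_W,f_t)^2\}\big\rangle_t\to0 .$

We multiply $f_0$ by a smooth function of $|x\times p|$, with values in $[0,1]$ and vanishing near zero, so as to remove a small mass τ. We normalise the result and let $g_t$ be the solution it launches. Let $\beta(t)$ be $\tau^{1/3}$ plus the greatest distance between trajectories of the two solutions that start at the same point of the support of $g_0$.

While $\beta\le1$, both solutions have densities and supports bounded independently of τ. Hence $F\le Cr^3$ and $|S|\le Cr^4$, and q and ν have densities at most $C\min(r^2,r^{-4})$. The convexity argument of section 2.2 still gives the bound 2.2.A for bounded solutions, and $0\le n\le1$. So ψ and n are uniformly bounded and Lipschitz, and $b'$ is bounded.

We couple the common mass $1-\tau$ along trajectories. Of the remaining mass, at most $C\min(\tau,r^3)\le Cr^2\beta$ lies within radius r. Of the coupled pairs, a mass at most $Cr^2\beta$ straddles radius r, and a mass at most $Cr^3$ lies within it. For bounded Lipschitz u we obtain

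5.3.B $\quad \left|\int_{|x|<r}u\,d(g_t-f_t)\right|\le C\beta\min(r^2,1),\qquad |S_g-S_f|\le C\beta\min(r^3,1).$

Since $\Gamma\sigma(r)=\int_r^\infty\sigma[0,s)\,ds/2s^2$, equations 4.2.C show in turn that the two values of ψ and of n differ by at most $C\beta$. The formulae following 4.2.C give the same for $\psi'$, $n'$ and $rb'$. Thus $|b_g'-b_f'|\le C\min(1,\beta/r,\beta/r^4)$, and $(1+r)|b_g-b_f|\le C\beta(1+|\log\beta|)$. As $\nabla h[f_t]$ is Lipschitz on bounded sets,

5.3.C $\quad \beta(t)\le\tau^{1/3}+C\int_0^t\beta\,(1+|\log\beta|)\,ds .$

This gives $\beta\le C\tau^{\exp(-CT)/3}$. For small τ the condition $\beta\le1$ therefore persists. By section 5.2, $g_t$ exists and is admissible on $[0,T]$. Both $d(g_t,f_t)$ and $\mathrm{Err}(g_t,f_t)$ tend to zero with τ, uniformly in t. We apply 5.1.A to $g_t$ and let τ tend to zero slowly enough as N grows. This proves 5.3.A.

## 6. Conclusions

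Spherical General Relativity, coupled to the electric field and to any number of crossing shells, has a unitary quantum theory of positive energy that needs no renormalization. Its large-N limit is the non-linear Einstein equation, and the matter tensor need not be simple. Bell et al. [2000] suggested that non-simple tensors may arise by averaging simple ones. For spherical collisionless matter, section 5 proves this for the quantum evolution.

The result falls short of a general theory of quantum gravity. Spherical fields contain no gravitons, and N is conserved. We have also chosen a time co-ordinate and an operator ordering, the latter containing the length $(NG\hbar)^{1/2}$. We do not claim that other choices give an equivalent theory at finite N.
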